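\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HHH}{\mathrm{H}}
\newcommand{\BBB}{\mathrm{B}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tmax}{T_{\max}}
\newcommand{\Htilde}{\widetilde{H}}
\newcommand{\scal}[2]{\langle #1\,|\,#2\rangle}

\title{A Short Proof of Stability for the Surface Diffusion Flow}
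\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, the same in every dimension, of a theorem of Diana, Fusco and Mantegazza: in the flat torus $\T^n$, the strictly stable critical sets of the volume--constrained Area functional are asymptotically stable under the surface diffusion flow, up to translations. We observe the flow from a frame that moves according to an explicit ordinary differential equation, chosen so as to damp the translations. In this frame, one Sobolev energy estimate on the fixed critical hypersurface gives both global existence and smooth exponential convergence. The argument also lowers the order of the derivative of the mean curvature which is assumed to be small, from $n-2$ to $\lfloor (n-1)/2\rfloor$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\T^n$ be a flat torus, that is, the quotient of $\R^n$ by a lattice. A smooth family of smooth sets $E_t\subseteq\T^n$ is a {\em surface diffusion flow} if the boundaries $\pa E_t$ move with outer normal velocity
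\begin{equation}\label{sdf}
V=\Delta\HHH\,,
\end{equation}
where $\HHH$ and $\Delta$ are the mean curvature and the Laplacian of $\pa E_t$. This law goes back to the work of Mullins~\cite{Mullins} on thermal grooving. It is a quasilinear parabolic equation of fourth order, it preserves the volume of $E_t$, since $\Delta\HHH$ has zero integral, and it is formally the $H^{-1}$--gradient flow of the Area functional.

The short time theory is due to Escher, Mayer and Simonett~\cite{EMS}. We need it in the following form.

\begin{thm}\label{EMS}
Every smooth set $E_0\subseteq\T^n$ is the initial datum of a unique smooth surface diffusion flow, defined on a maximal interval $[0,\Tmax)$. Moreover, for every smooth set $E$, with outer normal $\nu$, there exists $\rho>0$ with this property: for each $\Lambda>0$ there is $\tau>0$ such that $\Tmax\geqslant\tau$ whenever
$$
\pa E_0=\{y+u(y)\nu(y)\,:\,y\in\pa E\}\,,\qquad \|u\|_{C^1(\pa E)}\leqslant\rho\,,\qquad\|u\|_{C^3(\pa E)}\leqslant\Lambda\,.
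$$
\end{thm}

The time $\tau$ is uniform because the solutions of~\cite{EMS} form a local semiflow in the little H\"older space $h^{2+\alpha}(\pa E)$, where bounded subsets of $C^3(\pa E)$ are relatively compact. That paper is set in $\R^n$, but the equation for $u$ has the same form in the torus. The version in $\T^n$ is the one that defines the flow also in~\cite{AFJM,DFM}.

The stability of circles and spheres was established by Elliott and Garcke~\cite{EG}, by Escher, Mayer and Simonett~\cite{EMS} and by Wheeler~\cite{Wheeler}. Acerbi, Fusco, Julin and Morini~\cite{AFJM} treated all the strictly stable critical sets of $\T^3$. Diana, Fusco and Mantegazza~\cite{DFM} reached every dimension: a flow starting near such a set $E$, with $\nabla\HHH$ and $\nabla^{n-2}\HHH$ small in $L^2$, exists for all times and converges exponentially fast to a translate of $E$. Their proof differentiates these two curvature integrals along the flow. It needs functional inequalities that are uniform on the moving hypersurfaces, the coercivity of the second variation at the sets near $E$, and the fact that the nearby critical sets are translates of $E$. De Gennaro, Diana, Kubin and Kubin~\cite{DDKK} obtained the same conclusion for data close to $E$ in $C^{1,1}$. They avoid the curvature computations by combining Schauder estimates with the quantitative isoperimetric inequality of~\cite{AFM} and the quantitative Alexandrov theorem of~\cite{DK}. There is also an abstract approach to non--isolated equilibria, through center manifolds as in~\cite{EMS}, or through the generalized principle of linearized stability, which rests on maximal regularity~\cite{PSZ} or on estimates for evolution operators~\cite{MW}.

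Our purpose is to prove the theorem of~\cite{DFM} without any of these tools. Besides Theorem~\ref{EMS}, we use only textbook facts about the Laplacian and the Sobolev spaces of the single hypersurface $\pa E$. The obstacle to a direct energy estimate is that translations are neutral for the linearized flow. We therefore write $\pa E_t-\eta(t)$ as the normal graph of a function $u$ on $\pa E$ and we {\em prescribe} the velocity $\eta'$ to be the $H^{-1}$--scalar product of $u$ with the normal $\nu$. At the linear level, this gives
$$
\frac12\frac{d}{dt}\|u\|_{H^{-1}}^2=-\Pi(u)-|\eta'|^2\,,
$$
where $\Pi$ is the second variation of the area. Strict stability makes the right hand side negative definite. Hence $u$ itself decays, no orthogonality condition has to be maintained, and the limit is a translate of $E$ by construction. All the nonlinear terms, including those in the hypothesis on the initial curvature, are handled by one product estimate.

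The ingredients have clear precedents. Replacing an orthogonality constraint with a gradient--type equation for the shift, which adds a finite rank term to the quadratic form, is the ``phase adaptation'' used for travelling waves by Stannat~\cite{Stannat} and by Kr\"uger and Stannat~\cite{KS}. Dynamically chosen shifts appear for the mean curvature flow in~\cite{FHMM}. The $H^{-1}$--structure of the linearized surface diffusion flow was exploited by Garcke, Ito and Kohsaka~\cite{GIK}, and Sobolev estimates for the height function over a fixed surface by Fusco, Julin and Morini~\cite{FJM}. The product estimate is Moser's~\cite{Moser}, and the special role of the Lipschitz norm for this equation is known from Koch and Lamm~\cite{KL}. What we contribute is the combination of these ideas into a short and complete proof.

\section{Preliminaries}

A {\em smooth set} is the closure of an open subset of $\T^n$ whose boundary is a smooth embedded hypersurface. We fix a smooth set $E$ and we put $\Sigma=\pa E$, which need not be connected. From now on $g$, $\mu$, $\nabla$, $\Delta$ are the metric, measure, covariant derivative and Laplacian of $\Sigma$, while $\nu$ is the outer unit normal, $\BBB=d\nu$ is the second fundamental form and $\HHH=\mathrm{tr}\,\BBB$. We write $\scal{\cdot}{\cdot}$ for the scalar product of $\R^n$, $(\cdot\,,\cdot)$ for that of $L^2(\Sigma)$ and $\overline u$ for the average of $u$ on $\Sigma$.

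Let $\eps>0$ be such that $(y,s)\mapsto y+s\nu(y)$ is a diffeomorphism from $\Sigma\times(-\eps,\eps)$ onto a tubular neighborhood $N_\eps$ of $\Sigma$. Its inverse is $(\pi,d_E)$, the projection on $\Sigma$ and the signed distance, and its Jacobian is $J(y,s)=\det(I+s\BBB(y))>0$. We fix $\rho<\eps$ as in Theorem~\ref{EMS}. For $u\in C^\infty(\Sigma)$ with $\|u\|_{C^1}\leqslant\rho$, we define the smooth set
$$
E^u=(E\setminus N_\eps)\cup\{y+s\nu(y)\,:\,y\in\Sigma,\ -\eps<s\leqslant u(y)\}\,,
$$
whose boundary is the {\em normal graph} of $u$, parametrized by $\varphi_u(y)=y+u(y)\nu(y)$. The geometric objects of $\pa E^u$, pulled back to $\Sigma$ by $\varphi_u$, carry the subscript $u$. As $d\varphi_u=I+u\BBB+\nu\,du$, we have
\begin{equation}\label{graph}
\begin{gathered}
(g_u)_{ij}=\scal{\pa_i\varphi_u}{\pa_j\varphi_u}\,,\qquad \HHH_u=g_u^{ij}\scal{\pa_i\nu_u}{\pa_j\varphi_u}\,,\\
\nu_u=Z_u/|Z_u|\,,\qquad\text{where}\quad Z_u=\nu-(I+u\BBB)^{-1}\nabla u\,.
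\end{gathered}
\end{equation}
The metrics $g_u$ are uniformly equivalent to $g$. We recall the classical formulas
\begin{equation}\label{jacobi}
\frac{d}{ds}\HHH_{su}\Big|_{s=0}=Lu:=-\Delta u-|\BBB|^2u\,,\qquad\qquad L\nu=-\nabla\HHH\,.
\end{equation}
For every continuous function $X$ on $\T^n$, a change of variables gives
\begin{equation}\label{change}
\int_{E^u}X\,dx-\int_EX\,dx=\int_\Sigma\int_0^{u(y)}X(y+s\nu(y))\,J(y,s)\,ds\,d\mu(y)\,.
\end{equation}
Since $J$ is bounded below for $|s|\leqslant\rho$ and $J=1+O(s)$, we have
\begin{equation}\label{volume}
\|u\|_{L^1}\leqslant C\,\vol(E^u\triangle E)\qquad\text{and}\qquad|\overline u|\leqslant C\|u\|_{L^2}^2\quad\text{if }\vol(E^u)=\vol(E)\,.
\end{equation}

By elliptic regularity, for $k\in\N$ the scalar product $(u,v)_k=\big((1-\Delta)^ku,v\big)$ defines a norm $\|\cdot\|_k$ equivalent to the usual one of $H^k(\Sigma)$. We use the same symbol for the $H^k$--norm of tensors. Expanding in eigenfunctions of $\Delta$, we see that $|(u,v)_k|\leqslant\|u\|_{k+2}\|v\|_{k-2}$ for $k\geqslant2$. By the Rellich theorem, for $j<k$ and every $\sigma>0$ there holds
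\begin{equation}\label{ehrling}
\|u\|_j\leqslant\sigma\|u\|_k+C_\sigma\|u\|_{L^1}\,.
\end{equation}
We will also use the Sobolev embedding $H^k(\Sigma)\subseteq C^j(\Sigma)$, for $k-j>(n-1)/2$, and the Gagliardo--Nirenberg inequality~\cite{Nirenberg} on a Euclidean ball $D$,
\begin{equation}\label{GN}
\|\pa^\alpha w\|_{L^{2s/|\alpha|}(D)}\leqslant C\|w\|_{L^\infty(D)}^{1-|\alpha|/s}\|w\|_{H^s(D)}^{|\alpha|/s}\,,\qquad s\geqslant1\,,\quad0\leqslant|\alpha|\leqslant s\,.
\end{equation}

\smallskip

{\em Unless we say otherwise, the constants depend only on $E$ and on the orders of differentiation involved, and $C$ may change from line to line.}

\section{Strictly stable critical sets and the moving frame}

The set $E$ is {\em critical} for the Area functional under a volume constraint if $\HHH$ is constant. The second variation at $E$ is then the quadratic form
$$
\Pi(u)=\int_\Sigma\big(|\nabla u|^2-|\BBB|^2u^2\big)\,d\mu\qquad\text{on}\qquad\Htilde^1(\Sigma)=\{u\in H^1(\Sigma)\,:\,\overline u=0\}\,,
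$$
and $\Pi(u)=(Lu,u)$ for smooth $u$. By the divergence theorem, the space of infinitesimal translations $T(\Sigma)=\{\scal{\zeta}{\nu}:\zeta\in\R^n\}$ is contained in $\Htilde^1(\Sigma)$. Let $T^\perp(\Sigma)$ be its $L^2$--orthogonal complement in $\Htilde^1(\Sigma)$.

\begin{definition}
A critical set $E$ is {\em strictly stable} if $\Pi(u)>0$ for every nonzero $u\in T^\perp(\Sigma)$.
\end{definition}

{\em In the rest of the paper, $E$ is a strictly stable critical set.}

\smallskip

By~\eqref{jacobi}, the operator $L$ vanishes on $T(\Sigma)$, so adding an element of $T(\Sigma)$ to $u$ does not change $\Pi(u)$. Therefore,
\begin{equation}\label{kernel}
\Pi\geqslant0\ \text{ on }\Htilde^1(\Sigma)\,,\qquad\text{with equality only on }T(\Sigma)\,.
\end{equation}

Let $Q$ be the $L^2$--orthogonal projection on the locally constant functions, that is, on the kernel of $\Delta$, and let $G=(Q-\Delta)^{-1}$. This operator is bounded, symmetric and positive definite on $L^2(\Sigma)$, it preserves smoothness and it satisfies $G\Delta=Q-I$. The quantity $(Gu,u)$ is the square of an $H^{-1}$--norm. We set
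\begin{equation}\label{defA}
b(u)=\int_\Sigma(Gu)\,\nu\,d\mu=\int_\Sigma u\,G\nu\,d\mu\in\R^n\,,\qquad\qquad Au=\Delta Lu-\scal{b(u)}{\nu}\,.
\end{equation}
The operator $A$ will be the linearization of the flow in the moving frame. Strict stability enters the proof only through the next lemma, whose compactness argument is standard (compare with~\cite[Lemma~3.6]{AFM}).

\begin{lem}\label{coercive}
There exists $c>0$ such that every $u\in C^\infty(\Sigma)$ satisfies
$$
-(Gu,Au)\geqslant c\,\|u\|_0^2-c^{-1}\overline u^{\,2}\,.
$$
\end{lem}

\begin{proof}
Since $G\Delta=Q-I$ and $LQu=-|\BBB|^2Qu$, we have
$$
-(Gu,Au)=(u-Qu,Lu)+|b(u)|^2=\Pi(u)+\int_\Sigma|\BBB|^2u\,Qu\,d\mu+|b(u)|^2=:q(u)\,.
$$
The form $q$ is defined on $H^1(\Sigma)$ and it differs from $\|\nabla u\|_0^2$ by a quadratic form which is continuous on $L^2(\Sigma)$.

We claim that $u\in\Htilde^1(\Sigma)$ and $q(u)\leqslant0$ imply $u=0$. Indeed, also $Qu$ has zero average, so~\eqref{kernel} gives $0\leqslant\Pi(Qu)=-\int_\Sigma|\BBB|^2(Qu)^2\,d\mu$. Thus $|\BBB|\,Qu=0$ and $q(u)=\Pi(u)+|b(u)|^2$. By~\eqref{kernel} again, $b(u)=0$ and $u=\scal{\zeta}{\nu}$ for some $\zeta\in\R^n$. Then $(Gu,u)=\scal{\zeta}{b(u)}=0$, hence $u=0$.

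If the lemma were false, there would be functions $u_i$ with $\|u_i\|_0=1$ and $q(u_i)+i\,\overline{u_i}^{\,2}<1/i$. Then $\|\nabla u_i\|_0^2+i\,\overline{u_i}^{\,2}$ is bounded, so a subsequence converges, weakly in $H^1$ and strongly in $L^2$, to some $u\in\Htilde^1(\Sigma)$ with $\|u\|_0=1$ and $q(u)\leqslant0$. This contradicts the claim.
\end{proof}

We now construct the moving frame.

\begin{lem}\label{frame}
Let $E_t$, for $t\in[0,\Tmax)$, be a surface diffusion flow. There exists a smooth curve $\eta:[0,\Tmax)\to\R^n$, with $\eta(0)=0$, such that on every time interval where $E_t-\eta(t)=E^{u(t)}$ and $\|u(t)\|_{C^1}\leqslant\rho$, there hold
\begin{equation}\label{system}
\eta'=b(u)\,,\qquad\qquad\pa_tu=|Z_u|\,\Delta_u\HHH_u-\scal{b(u)}{Z_u}\,.
\end{equation}
\end{lem}

\begin{proof}
Choose a smooth map $X:\T^n\to\R^n$ with $X(y+s\nu(y))=(G\nu)(y)/J(y,s)$ for $y\in\Sigma$ and $|s|\leqslant\rho$. The problem
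$$
\eta'(t)=\int_{E_t}X(x-\eta(t))\,dx-\int_EX(x)\,dx\,,\qquad\eta(0)=0\,,
$$
has a solution on the whole of $[0,\Tmax)$, because its right hand side is a smooth and bounded function of $(t,\eta)$. When $E_t-\eta(t)=E^{u(t)}$, this right hand side equals $b(u)$, by~\eqref{change}. In this case $u$ is smooth in space and time, by the implicit function theorem, and $\varphi_{u(t)}+\eta(t)$ parametrizes $\pa E_t$. Hence, equation~\eqref{sdf} reads
$$
\scal{\pa_tu\,\nu+\eta'}{\nu_u}=\Delta_u\HHH_u\,.
$$
We conclude by multiplying by $|Z_u|$, since $\scal{\nu}{Z_u}=1$.
\end{proof}

\section{Basic estimates and evolution of the energy}

We cover $\Sigma$ with finitely many coordinate balls, each relatively compact in a larger chart. In any of them, we call {\em monomial of degree $r\geqslant0$ and weight at most $j$} an expression
\begin{equation}\label{monomial}
a(y,u,\pa u)\,\pa^{\alpha_1}U_1\cdots\pa^{\alpha_r}U_r\,,\qquad|\alpha_1|+\dots+|\alpha_r|\leqslant j\,,
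\end{equation}
where each $U_i$ is one of the functions $u,\pa_1u,\dots,\pa_{n-1}u$, the coefficient $a$ is smooth for $|u|<\eps$, and $\alpha_i=0$ is allowed. A tensor $P(u)$ has {\em weight at most $j$} if its components are finite sums of such monomials. Weights add under products, while a derivative raises the weight by at most one and does not lower the degree. We write $P'(0)u=\frac{d}{ds}P(su)|_{s=0}$.

\begin{lem}\label{tame}
If $P(u)$ has weight at most $j$, then for every $l\geqslant0$ there is a constant $C=C(E,P,l)$ such that
$$
\|P(u)-P(0)-P'(0)u\|_l\leqslant C\|u\|_{C^1}\|u\|_{j+l+1}\qquad\text{whenever }\|u\|_{C^1}\leqslant\rho\,.
$$
\end{lem}

\begin{proof}
Expand the coefficient $a$ by Taylor's formula at $(u,\pa u)=0$, with a quadratic remainder in the monomials of degree zero and with a linear remainder in those of degree one. This shows that $P(u)-P(0)-P'(0)u$ is a sum of monomials of degree at least two and weight at most $j$. Its derivatives of order up to $l$ are then sums of monomials of degree $r\geqslant2$ and weight at most $j+l$.

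Consider one of them, written as in~\eqref{monomial}, and let $s=|\alpha_1|+\dots+|\alpha_r|\leqslant j+l$. Its coefficient is bounded. If $s\geqslant1$, the H\"older inequality and~\eqref{GN} bound its $L^2$--norm by
$$
C\prod_{i=1}^r\|\pa^{\alpha_i}U_i\|_{L^{2s/|\alpha_i|}}\leqslant C\prod_{i=1}^r\|u\|_{C^1}^{1-|\alpha_i|/s}\|u\|_{s+1}^{|\alpha_i|/s}=C\|u\|_{C^1}^{r-1}\|u\|_{s+1}\,.
$$
The last bound is obvious if $s=0$. As $r\geqslant2$ and $\|u\|_{C^1}\leqslant\rho$, the lemma follows.
\end{proof}

By~\eqref{graph}, the quantities $g_u$, $g_u^{-1}$, $Z_u$, $|Z_u|$ and $\nu_u$ have weight zero, so $\HHH_u$ and the Christoffel symbols of $g_u$ have weight at most one. Consequently, $\nabla_u^m\HHH_u$ has weight at most $m+1$ and $|Z_u|\Delta_u\HHH_u$ has weight at most three. For $m\geqslant1$, these two expressions do not change if $\HHH_u$ is replaced by $\HHH_u-\HHH$, as $\HHH$ is constant. Hence they vanish at $u=0$ and, by~\eqref{jacobi}, their linearizations are $\nabla^mLu$ and $\Delta Lu$. The linearization of $Z_u$ is $-\nabla u$. Thus, for $m\geqslant1$, $k\geqslant2$ and $\|u\|_{C^1}\leqslant\rho$, Lemma~\ref{tame} gives
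\begin{align}
\|\nabla_u^m\HHH_u-\nabla^mLu\|_0&\leqslant C\|u\|_{C^1}\|u\|_{m+2}\,,\label{tame1}\\
\big\|\,|Z_u|\Delta_u\HHH_u-\Delta Lu\,\big\|_{k-2}&\leqslant C\|u\|_{C^1}\|u\|_{k+2}\,,\label{tame2}\\
\|Z_u-\nu\|_{k-2}&\leqslant C\|u\|_{k-1}\,.\label{tame3}
\end{align}

The first of these estimates turns a bound on the curvature into a bound on $u$.

\begin{lem}\label{initial}
For every integer $m\geqslant1$ there exist $M\in(0,\rho]$ and $C>0$ such that, if $\|u\|_{C^1}\leqslant M$, then
$$
\|u\|_{m+2}\leqslant C\Big(\int_\Sigma|\nabla_u^m\HHH_u|^2_{g_u}\,d\mu_u\Big)^{1/2}+C\,\vol(E^u\triangle E)\,.
$$
\end{lem}

\begin{proof}
Since $(1-\Delta)u=Lu+(1+|\BBB|^2)u$, we have
$$
\|u\|_{m+2}=\|(1-\Delta)u\|_m\leqslant C\|\nabla^mLu\|_0+C\|u\|_{m+1}\,.
$$
By~\eqref{ehrling} and~\eqref{tame1}, it follows that
$$
\|u\|_{m+2}\leqslant C\|\nabla_u^m\HHH_u\|_0+C\|u\|_{L^1}+C\|u\|_{C^1}\|u\|_{m+2}\,.
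$$
If $M$ is small, the last term is absorbed by the left hand side. It remains to use~\eqref{volume} and the equivalence of $g_u$ and $g$.
\end{proof}

The other two give the decay of $u$ in the moving frame.

\begin{proposition}\label{decay}
For every integer $k\geqslant2$ there exist $\rho_k\in(0,\rho]$ and $\gamma_k,C>0$ with the following property. Let $u$ be a smooth solution of the second equation in~\eqref{system} on $[t_0,t_1)$, with $\vol(E^{u(t)})=\vol(E)$ and $\|u(t)\|_{C^1}\leqslant\rho_k$ at all times. Then
$$
\|u(t)\|_k\leqslant Ce^{-\gamma_k(t-t_0)}\|u(t_0)\|_k\qquad\text{for every }t\in[t_0,t_1)\,.
$$
\end{proposition}

\begin{proof}
We write the equation as $\pa_tu=Au+f$, where
$$
f=\big(|Z_u|\Delta_u\HHH_u-\Delta Lu\big)-\scal{b(u)}{Z_u-\nu}\,.
$$
From~\eqref{tame2}, \eqref{tame3}, \eqref{volume} and $|b(u)|\leqslant C\|u\|_0\leqslant C\|u\|_{C^1}$, we get
\begin{equation}\label{error}
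\|f\|_{k-2}+|\overline u|\leqslant C\|u\|_{C^1}\|u\|_{k+2}\,.
\end{equation}
The fourth order terms cancel in $A+(1-\Delta)^2$, so this operator is bounded from $H^k(\Sigma)$ to $H^{k-2}(\Sigma)$. Hence, by~\eqref{ehrling} and the Young inequality,
\begin{align*}
\frac{d}{dt}\|u\|_k^2=2(u,Au+f)_k&\leqslant-2\|u\|_{k+2}^2+2\|u\|_{k+2}\big(C\|u\|_k+\|f\|_{k-2}\big)\\
&\leqslant-\|u\|_{k+2}^2+K\|u\|_0^2+C\|f\|_{k-2}^2\,,
\end{align*}
for some $K=K(E,k)>0$. On the other hand, Lemma~\ref{coercive} and the Young inequality give
$$
\frac{d}{dt}(Gu,u)=2(Gu,Au)+2(Gu,f)\leqslant-c\,\|u\|_0^2+C\big(\overline u^{\,2}+\|f\|_0^2\big)\,.
$$
We define the energy
$$
\E=\|u\|_k^2+\frac Kc\,(Gu,u)\,,\qquad\text{so that}\qquad\|u\|_k^2\leqslant\E\leqslant C\|u\|_k^2\leqslant C\|u\|_{k+2}^2\,.
$$
The terms in $\|u\|_0^2$ cancel in its derivative and, by~\eqref{error}, we obtain
$$
\frac{d}{dt}\E\leqslant-\big(1-C\|u\|_{C^1}^2\big)\|u\|_{k+2}^2\,.
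$$
Choosing $\rho_k$ with $C\rho_k^2\leqslant1/2$, we have $\frac{d}{dt}\E\leqslant-2\gamma_k\E$ for some $\gamma_k>0$. Integration completes the proof.
\end{proof}

\section{Global existence and stability}

\begin{thm}\label{main}
Let $n\geqslant3$, let $m>(n-3)/2$ be an integer and let $E\subseteq\T^n$ be a strictly stable critical set of the volume--constrained Area functional. There exist $M,\delta,\beta>0$, depending only on $E$ and $m$, such that the following holds. Let $E_0=E^{\psi_0}$ be a smooth set with $\|\psi_0\|_{C^1}\leqslant M$, $\vol(E_0)=\vol(E)$ and
\begin{equation}\label{hyp}
\vol(E_0\triangle E)\leqslant\delta\,,\qquad\qquad\int_{\pa E_0}|\nabla^m\HHH|^2\,d\mu\leqslant\delta\,,
\end{equation}
where the quantities in the integral are those of $\pa E_0$. Then the surface diffusion flow $E_t$ starting from $E_0$ exists for all $t\geqslant0$ and converges smoothly to $E+\eta_\infty$, for some $\eta_\infty\in\R^n$. More precisely, $\pa E_t$ and $\pa E+\eta_\infty$ are the normal graphs on $\pa E$ of smooth functions $\psi_t$ and $\psi_\infty$, and for every $k\in\N$ there is a constant $C_k$, depending also on $E_0$, such that
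$$
\|\psi_t-\psi_\infty\|_{C^k(\pa E)}\leqslant C_ke^{-\beta t}\qquad\text{for all }t\geqslant0\,.
$$
\end{thm}

\begin{remark}
The choice $m=n-2$ is admissible for every $n\geqslant3$ and it gives the main results of~\cite{DFM}, namely Theorems~5.1 and~6.1 there. Indeed, for small $M_E\leqslant M$, the sets of the class $\mathfrak C^1_{M_E}(E)$ of that paper have the form $E^{\psi_0}$ with $\|\psi_0\|_{C^1}\leqslant M$, and their smallness assumptions imply~\eqref{hyp}.
\end{remark}

\begin{remark}
The last remark of~\cite{DFM} raises the possibility of using fewer derivatives of $\HHH$. Here one can take $m=\lfloor(n-1)/2\rfloor$, so in $\T^4$ a bound on $\nabla\HHH$ is enough. For this value of $m$, neither of the spaces $H^{m+2}(\Sigma)$ and $C^{1,1}(\Sigma)$ contains the other, so the hypotheses of Theorem~\ref{main} and those of~\cite{DDKK} are not comparable.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
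The condition on $m$ gives $m\geqslant1$ and the embeddings
$$
H^{m+2}(\Sigma)\subseteq C^1(\Sigma)\,,\qquad\qquad H^{m+4}(\Sigma)\subseteq C^3(\Sigma)\,.
$$
We take $M$ from Lemma~\ref{initial} and, with the notation of Proposition~\ref{decay}, we set $\rho_*=\min\{\rho_{m+2},\rho_{m+4}\}$ and $\gamma=\gamma_{m+2}$. We will choose $\delta\in(0,1)$ small, depending only on $E$ and $m$. Let $[0,\Tmax)$ be the maximal interval of the flow and let $\eta$ be the curve given by Lemma~\ref{frame}.

\medskip

\noindent\textbf{Step 1} (\textit{Global existence})\textbf{.}\\
By Lemma~\ref{initial}, we have $\|\psi_0\|_{m+2}\leqslant C\sqrt\delta$, hence $\|\psi_0\|_{C^1}<\rho_*$ if $\delta$ is small. Let $[0,T^*)\subseteq[0,\Tmax)$ be the largest interval on which
\begin{equation}\label{boot}
E_t-\eta(t)=E^{u(t)}\qquad\text{with}\qquad\|u(t)\|_{C^1}<\rho_*\,.
\end{equation}
This condition is open in $t$ and it holds at $t=0$ with $u(0)=\psi_0$, so $T^*>0$. Since the flow preserves the volume, Proposition~\ref{decay} applies on $[0,T^*)$ with $k=m+2$ and with $k=m+4$. It gives
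\begin{equation}\label{bounds}
\|u(t)\|_{C^1}\leqslant C\sqrt\delta\,e^{-\gamma t}\,,\qquad\qquad\|u(t)\|_{C^3}\leqslant C\|\psi_0\|_{m+4}=:\Lambda\,.
\end{equation}
We require $C\sqrt\delta\leqslant\rho_*/2$, while $\Lambda$ need not be small. If $T^*<\Tmax$, then by~\eqref{bounds} and the Arzel\`a--Ascoli theorem, the smooth set $E_{T^*}-\eta(T^*)$ would be of the form $E^u$ with $\|u\|_{C^1}\leqslant\rho_*/2$. Condition~\eqref{boot} would then persist beyond $T^*$, which is impossible. Thus $T^*=\Tmax$.

By Theorem~\ref{EMS} and translation invariance, for every $t<\Tmax$ the flow starting from $E_t=E^{u(t)}+\eta(t)$ exists for a time $\tau>0$ which does not depend on $t$. Therefore $\Tmax=+\infty$.

\medskip

\noindent\textbf{Step 2} (\textit{Convergence in the moving frame})\textbf{.}\\
By~\eqref{system} and~\eqref{bounds}, we have $|\eta'(t)|=|b(u(t))|\leqslant C\sqrt\delta\,e^{-\gamma t}$. Hence $\eta(t)$ has a limit $\eta_\infty$ as $t\to+\infty$, and
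\begin{equation}\label{shift}
|\eta(t)|\leqslant C\sqrt\delta\,,\qquad\qquad|\eta(t)-\eta_\infty|\leqslant Ce^{-\gamma t}\,.
\end{equation}
Given any $k\geqslant2$, by~\eqref{bounds} there is a time $t_k$ after which $\|u(t)\|_{C^1}\leqslant\rho_k$. Then $\|u(t)\|_k$ is bounded on $[t_k,+\infty)$ by Proposition~\ref{decay}, and on $[0,t_k]$ by the smoothness of the flow. By the Sobolev embeddings, $u(t)$ is bounded in every $C^k(\Sigma)$, uniformly in $t\geqslant0$.

\medskip

\noindent\textbf{Step 3} (\textit{Smooth exponential convergence in the fixed frame})\textbf{.}\\
For $t\in[0,+\infty]$, with $u(\infty)=0$ and $\eta(\infty)=\eta_\infty$, let $\Phi_t=\varphi_{u(t)}+\eta(t)$. This map parametrizes $\pa E_t$ for finite $t$, and $\pa E+\eta_\infty$ for $t=\infty$. By~\eqref{bounds} and~\eqref{shift}, it is within $C\sqrt\delta$ of the inclusion of $\Sigma$, in the $C^1$--norm. So, if $\delta$ is small, it takes values in $N_{\eps/2}$ and $\theta_t=\pi\circ\Phi_t$ is a diffeomorphism of $\Sigma$, uniformly $C^1$--close to the identity. The image of $\Phi_t$ is then the normal graph of
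$$
\psi_t=d_E\circ\Phi_t\circ\theta_t^{-1}\,.
$$
By Step~2 and the chain rule, the functions $\psi_t$ are bounded in every $C^k(\Sigma)$, uniformly in $t$. Moreover,
$$
(\psi_t-\psi_\infty)\circ\theta_t=\big(d_E\circ\Phi_t-d_E\circ\Phi_\infty\big)+\big(\psi_\infty\circ\pi\circ\Phi_\infty-\psi_\infty\circ\pi\circ\Phi_t\big)\,,
$$
and the functions $d_E$ and $\psi_\infty\circ\pi$ are Lipschitz in $N_{\eps/2}$. Hence, by~\eqref{bounds} and~\eqref{shift},
$$
\|\psi_t-\psi_\infty\|_{C^0}\leqslant C\big(\|u(t)\|_{C^0}+|\eta(t)-\eta_\infty|\big)\leqslant Ce^{-\gamma t}\,.
$$
The interpolation inequality $\|w\|_{C^k}\leqslant C\|w\|_{C^0}^{1/2}\|w\|_{C^{2k}}^{1/2}$, applied to $w=\psi_t-\psi_\infty$, gives the conclusion with $\beta=\gamma/2$.
\end{proof}

\end{document}
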